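\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\oO}{\overline\Omega}
\newcommand{\dd}{\,{\rm d}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Singularly perturbed Neumann spectral problems without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the principal eigenpair of an elliptic operator with small diffusion under the Neumann condition. We prove that the eigenvalue converges to a topological pressure of the reflected flow of the drift, provided that recurrent trajectories meet the boundary regularly and that on each recurrence class a dominated splitting separates nonnegative from nonpositive Lyapunov exponents. This covers degenerate fixed points and cycles in any number, cycles that run partly along the boundary, and chaotic sets. The corresponding lower bound needs no domination. We also describe the logarithmic asymptotics of the eigenfunction. Finally, we show that some assumption on the drift is necessary: in every smooth bounded domain of dimension at least two there are a $C^\infty$ drift and a $C^\infty$ potential for which the eigenvalue has no limit.
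\end{abstract}

\section{Introduction}

We consider, for small $\ve>0$, the spectral problem
\begin{equation}\label{Pr}
\ve a_{ij}(x)\frac{\partial^2u_\ve}{\partial x_i\partial x_j}+b_i(x)\frac{\partial u_\ve}{\partial x_i}+c(x)u_\ve=\lambda_\ve u_\ve\quad\text{in }\Omega,
\qquad \frac{\partial u_\ve}{\partial\nu}=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain with outer normal $\nu$. Here $\lambda_\ve$ is the principal eigenvalue and $u_\ve>0$ is its eigenfunction, normalized by $\max u_\ve=1$. The number $\lambda_\ve$ is the growth rate of solutions of the associated parabolic problem. We ask whether it has a limit as $\ve\to0$, and how this limit depends on the dynamics of $b$.

The probabilistic approach to such questions goes back to the theory of Freidlin and Wentzell \cite{FW}. Kifer treated hyperbolic fixed points and cycles in \cite{K80}. In \cite{K90} he identified the limit with a topological pressure when the invariant sets of $b$ are hyperbolic, on a compact manifold or under the Dirichlet condition.

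For the Neumann problem, gradient drifts were studied in \cite{CL} and \cite{PZZ} under nondegeneracy assumptions. The work closest to ours is that of Piatnitski, A.~Rybalko and V.~Rybalko \cite{PRR}. They found the limit of $\lambda_\ve$, and the limit of $-\ve\log u_\ve$ when there is no tie between components, assuming that the Aubry set is a finite union of hyperbolic fixed points and cycles. Each of these has to lie either in $\Omega$ or in the part of $\partial\Omega$ where $b\cdot\nu>0$.

Koresski \cite{Ko} recently allowed degenerate zeros of the drift on the circle. Zhang \cite{Z} constructed a one-dimensional example in which $\lambda_\ve$ has no limit; the drift there is Lipschitz but not $C^1$. Liu, Lou and Zhou \cite{LLZ} considered planar drifts with a rich limit set in a different scaling, which corresponds to a potential of order $\ve$ in \eqref{Pr}.

In this paper we remove the hyperbolicity and finiteness assumptions of \cite{PRR}, and we allow recurrent trajectories to move between $\Omega$ and $\partial\Omega$ (Theorem~\ref{Main}). The limit is given by a pressure formula of Kifer's type, now for a noninvertible semiflow which may have any number of zero Lyapunov exponents. One would like to have convergence for every smooth drift. We show that this is false, already in the plane (Theorem~\ref{NoLimit}).

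Our proofs use the reflected diffusion at the scale $\sqrt\ve$ in place of the test functions of \cite{PRR}. Several ideas come from elsewhere. The lower bound is a stochastic analogue of Young's large deviation bound \cite{Y}. The upper bound rests on a version of the volume lemma of Bowen and Ruelle \cite{BR}, proved with norms in the spirit of \cite{BKL}; dominated splittings play a similar role in \cite{CY} and \cite{CCE}. We straighten the reflection as in \cite{AO} and differentiate the reflection map as in \cite{MM}. Alternating between two kinds of drifts, as in our counterexample, is also the scheme of \cite{Z}, although the mechanism there is different.

Our results do not give a formula for recurrent trajectories that graze $\partial\Omega$, or for zeros of $b$ on $\partial\Omega$. We also do not know whether $\lambda_\ve$ converges for all real analytic drifts, or for generic ones.

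\section{Problem setup and results}

As in \cite{PRR}, we assume throughout:
\begin{itemize}
\item[({\bf a1})] $N\ge2$, and the bounded domain $\Omega$ is of class $C^2$;
\item[({\bf a2})] $a_{ij},b_i,c\in C^2(\oO)$;
\item[({\bf a3})] $a=(a_{ij})$ is symmetric and positive definite in $\oO$.
\end{itemize}

Let $H(p,x)=a_{ij}p_ip_j-b_ip_i$. Denote by $d_H(x,y)$ the infimum of the action
$$
\frac14\int_0^t a^{-1}(\eta)\bigl(v-b(\eta)\bigr)\cdot\bigl(v-b(\eta)\bigr)\dd s
$$
over $t>0$ and over curves $\eta$ in $\oO$ from $x$ to $y$ that solve the Skorokhod problem $\dot\eta+\alpha\nu(\eta)=v$, where $\alpha\ge0$ and $\alpha=0$ when $\eta\in\Omega$. The Aubry set $\cA_H$ consists of the points lying on loops of arbitrarily long duration and arbitrarily small action. The relation $d_H(x,y)=d_H(y,x)=0$ divides it into \emph{Aubry classes}. By \cite[Section 3]{PRR} the functions $W_\ve=-\ve\log u_\ve$ are uniformly Lipschitz, and each of their limits $W$ is a viscosity solution of $H(\nabla W,x)=0$ with the Neumann condition. By \cite{I} such a solution satisfies
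\begin{equation}\label{Repr}
W(x)=\min_{y\in\cA_H}\{d_H(x,y)+W(y)\}.
\end{equation}

The choice $v=b(\eta)$ defines a semiflow $\phi_t$ on $\oO$, the \emph{reflected flow}. Write $b_\nu=b\cdot\nu$ and $b_\tau=b-b_\nu\nu$ on $\partial\Omega$, and call $x\in\partial\Omega$ a \emph{sliding point} if $b_\nu(x)>0$. Trajectories obey $\dot x=b(x)$ in $\Omega$ and $\dot x=b_\tau(x)$ at sliding points. A set $\CC$ is called invariant if $\phi_t\CC\subset\CC$ for $t\ge0$.

We use a version of Easton's strong chain recurrence \cite{E}. A \emph{chain} is a sequence $x_0,\dots,x_m\in\oO$ with times $t_i\ge0$, and its \emph{cost} is $\sum_i|x_{i+1}-\phi_{t_i}x_i|$. Let $\ell(x,y)$ be the infimum of the costs of chains from $x$ to $y$, and put
$$
\cR=\{x\in\oO:\ \ell(\phi_tx,x)=0\ \text{for all }t>0\}.
$$
The relation $\ell(x,y)=\ell(y,x)=0$ divides $\cR$ into \emph{classes}. Each class is a compact connected invariant subset of an Aubry class (Lemma~\ref{Chains}).

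For a compact invariant set $\CC$ put $\Sigma=\{x\in\CC\cap\partial\Omega:b_\nu(x)\le0\}$. Our condition at the boundary is:
\begin{itemize}
\item[({\bf B})] if $x\in\CC$ and $\phi_tx\in\Sigma$, then $\phi_sx\in\Omega$ for $s>t$ close to $t$; if also $t>0$, then $\phi_sx$ is a sliding point for $s<t$ close to $t$.
\end{itemize}
It is void if $\CC\subset\Omega$ or if $b_\nu>0$ on $\CC\cap\partial\Omega$. Under ({\bf B}) a trajectory in $\CC$ alternates between interior arcs and sliding arcs. The \emph{switching times} between arcs form a locally finite set, because the visits to $\Sigma$ are isolated and a sliding arc can end only in $\Sigma$.

For $x\in\CC$ define matrices $A_t(x):Z(0)\mapsto Z(t)$ as follows. On interior arcs $Z$ solves the linearization of $\dot x=b(x)$. At the start of a sliding arc, including $t=0$ if $x$ is a sliding point, $Z$ is projected orthogonally onto the tangent plane. On the sliding arc it solves the linearization of $\dot x=b_\tau(x)$. Then
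$$
A_{t+s}(x)=A_s(\phi_tx)A_t(x),\qquad \|A_t(x)\|\le e^{Ct}.
$$
For an ergodic invariant probability measure $\mu$ on $\CC$ let $\chi_1(\mu)\ge\dots\ge\chi_N(\mu)\ge-\infty$ be the Lyapunov exponents, that is, the growth rates of the singular values of $A_t$. Let $\chi^+(\mu)$ be the sum of the positive ones and $h(\mu)$ the entropy of $\phi_1$. We set
\begin{equation}\label{Sigma}
\sigma(\CC)=\sup\Bigl\{h(\mu)-\chi^+(\mu)+\int c\dd\mu:\ \mu\text{ is an ergodic measure on }\CC\Bigr\}.
\end{equation}

Hyperbolicity is replaced by the following domination condition.
\begin{itemize}
\item[({\bf D})] There are subspaces $E(x)\subset\R^N$, $x\in\CC$, of a fixed codimension $k\in\{0,\dots,N\}$, continuous on $\CC\setminus\Sigma$, with $A_t(x)E(x)\subset E(\phi_tx)$. If $\pi_x$ is the orthogonal projection onto $E(x)^\perp$, then the maps $\bar A_t(x)=\pi_{\phi_tx}A_t(x)|_{E(x)^\perp}$ are invertible, and for some $C,\theta>0$
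$$
\|\bar A_t(x)^{-1}\|\le C\quad(t\le1),\qquad
\|A_t(x)|_{E(x)}\|\,\|\bar A_t(x)^{-1}\|\le Ce^{-\theta t}\quad(t\ge0).
$$
Moreover, $\chi_k(\mu)\ge0\ge\chi_{k+1}(\mu)$ for every ergodic measure $\mu$ on $\CC$.
\end{itemize}
For $k=0$ the condition only says that no exponent is positive. For $k=N$ and $\CC\subset\Omega$ it only says that none is negative. It holds for hyperbolic classes, and for partially hyperbolic classes with zero central exponents, such as normally hyperbolic quasi-periodic tori.

\begin{thm}\label{Main}
Assume ({\bf a1})--({\bf a3}).
\begin{itemize}
\item[(i)] If a compact invariant set $\CC$ satisfies ({\bf B}), then $\liminf_{\ve\to0}\lambda_\ve\ge\sigma(\CC)$.
\item[(ii)] If every class satisfies ({\bf B}) and ({\bf D}), then
\begin{equation}\label{Max}
\lim_{\ve\to0}\lambda_\ve=\max\{\sigma(\CC):\ \CC\text{ is a class}\}.
\end{equation}
\item[(iii)] Suppose in addition that there are at most countably many Aubry classes. Let $\cA_*$ be the closure of the union of the classes that attain the maximum in \eqref{Max}. Then every limit $W$ of $W_\ve$ satisfies
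\begin{equation}\label{Select}
W(x)=\min_{y\in\cA_*}\{d_H(x,y)+W(y)\}.
\end{equation}
If $\cA_*$ lies in one Aubry class, then $W_\ve\to d_H(\cdot,\cA_*)$ uniformly in $\oO$.
\end{itemize}
\end{thm}

For fixed points and cycles ({\bf D}) holds automatically. This gives the following statement, which contains \cite[Theorem 1]{PRR}.

\begin{cor}\label{Cycles}
Let every connected component of $\cA_H$ be a fixed point or a closed trajectory of the reflected flow, satisfying ({\bf B}). Then \eqref{Max} holds, the classes are these components, and
$$
\sigma(\CC)=\frac1P\int_0^Pc(\phi_tx)\dd t-\frac1P\sum_{|\Theta_i|>1}\log|\Theta_i| .
$$
Here $x\in\CC$, $P$ is the period ($P=1$ for a fixed point) and $\Theta_i$ are the eigenvalues of $A_P(x)$. If there are at most countably many components and only one of them, $\mathcal M$, attains the maximum, then $W_\ve\to d_H(\cdot,\mathcal M)$ uniformly.
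\end{cor}

Condition ({\bf D}) cannot be omitted from \eqref{Max}. A classical example, also considered in \cite{LLZ}, is the attracting figure eight. Take
$$
Q=\tfrac12x_2^2-\tfrac12x_1^2+\tfrac14x_1^4,\qquad b=(x_2,\,x_1-x_1^3)-Q\nabla Q,\qquad \Omega=\{Q<1\},\qquad c=0 .
$$
The only ergodic measures sit at a saddle and two sources. Thus the right-hand side of \eqref{Max} is negative, while $\lambda_\ve=0$. In general the limit itself may fail to exist.

\begin{thm}\label{NoLimit}
For any $\Omega$ and $(a_{ij})$ satisfying ({\bf a1})--({\bf a3}) there are $b\in C_0^\infty(\Omega;\R^N)$ and $c\in C_0^\infty(\Omega)$ such that
$$
\liminf_{\ve\to0}\lambda_\ve=0,\qquad \limsup_{\ve\to0}\lambda_\ve\ge\frac9{10}.
$$
\end{thm}

\section{Small noise approximation of the reflected flow}

Put $g=(2a)^{1/2}$ and let $X_t$ be the strong solution \cite{LS} of
$$
{\rm d}X=b(X)\dd t+\sqrt\ve\,g(X)\dd B-\nu(X)\dd l,
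$$
where $B$ is a Brownian motion and $l$ is the boundary local time. We write $\PP_y$, $\EE_y$ when $X_0=y$. By the Feynman--Kac formula, $u_\ve(X_t)\exp\int_0^t(c(X_s)-\lambda_\ve)\dd s$ is a martingale. Hence
\begin{equation}\label{FK}
e^{t\lambda_\ve}\le\sup_y\EE_y\,e^{\int_0^tc(X_s)\dd s}\le\frac{e^{t\lambda_\ve}}{\min u_\ve}.
\end{equation}

Near each boundary point there are $C^2$ coordinates $z=(z',z_N)$ with $z_N={\rm dist}(x,\partial\Omega)$ and $\partial z'/\partial\nu=0$ on $\partial\Omega$. Indeed, take any $C^2$ coordinates $(y',z_N)$, let $q(y')\in C^1$ be the boundary value of $\partial y'/\partial\nu$, and put $z'=y'+z_N\int q(y'-z_N\xi)\varrho(\xi)\dd\xi$ with a mollifier $\varrho$. Integration by parts in $\xi$ shows that the first derivatives of $z'$ are $C^1$. In such a chart It\^o's formula gives
\begin{equation}\label{Chart}
z=\mathcal S\Bigl[z(0)+\int_0^\cdot\hat b(z)\dd s+w\Bigr],\qquad
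\mathcal S[\psi](t)=\psi(t)-e_N\min\Bigl\{0,\min_{s\le t}\psi_N(s)\Bigr\}.
\end{equation}
Here $\hat b\in C^1$, $w(t)=\sqrt\ve\int_0^t\hat g(z)\dd B+O(\ve t)$, and the reflected flow corresponds to $w=0$. In interior charts $\mathcal S$ is the identity.

The map $\mathcal S$ is Lipschitz in the uniform norm. Every short piece of a trajectory lies in one chart, together with a neighborhood of fixed size. On such pieces we apply Gronwall's lemma and the exponential martingale inequality, and then iterate. This gives, for $0<t\le T$ and $\ve\le1$,
\begin{equation}\label{Basic}
|\phi_tx-\phi_ty|\le Ce^{Ct}|x-y|,\qquad
\PP_y\Bigl\{\sup_{s\le t}|X_s-\phi_sy|\ge\delta\Bigr\}\le C_T\exp\Bigl(-\frac{\delta^2}{C_T\,\ve t}\Bigr).
\end{equation}

\begin{lem}\label{Chains}
{\rm(i)} Each class is compact, invariant and connected, and lies in an Aubry class. All $\omega$-limit points belong to $\cR$.

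{\rm(ii)} A function that is Lipschitz near a class and nondecreasing along trajectories there is constant on the class.

{\rm(iii)} Consider chains with all $t_i=1$, cost at most $r$ and both ends in $B_r(x)$. If $x\in\cR$ and $U$ is a neighborhood of its class, then for small $r$ these chains lie in $U$. If $x\notin\cR$, then for small $r$ their lengths are bounded.
\end{lem}

\begin{proof}
The function $\ell$ satisfies the triangle inequality, $\ell(x,y)\le|x-y|$ and $\ell(x,\phi_tx)=0$. By \eqref{Basic} also $\ell(\phi_tx,\phi_ty)\le Ce^{Ct}\ell(x,y)$. Hence the class of $x\in\cR$ is the zero set in $\oO$ of the continuous function $\ell(x,\cdot)+\ell(\cdot,x)$, and it is invariant. Since $d_H(x,y)\le C|x-y|$ and $d_H(x,\phi_tx)=0$, we have $d_H\le C\ell$, so the class lies in an Aubry class. If $y$ is an $\omega$-limit point of a trajectory, then this trajectory leads from arbitrarily near $\phi_ty$ to arbitrarily near $y$. Thus $y\in\cR$.

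Along a chain of small cost whose ends are close to the class of $x$, the function $\ell(x,\cdot)+\ell(\cdot,x)$ is small. The chain therefore stays near the class. This proves the first claim of (iii). It also proves (ii), since the function in (ii) decreases along such a chain by at most a constant times the cost. Applying (ii) to locally constant functions gives connectedness.

If $x\notin\cR$, then $\ell(\phi_Tx,x)>0$ for some integer $T$. A chain as in (iii) with at least $T$ steps has $|x_T-\phi_Tx|\le C_Tr$. Then $\ell(\phi_Tx,x)\le(C_T+2)r$, which is impossible for small $r$.
\end{proof}

Let $\CC$ satisfy ({\bf B}). A segment $(x,T)$ is called \emph{regular} if $x\in\CC\setminus\Sigma$ and $T>0$ is not a switching time of the trajectory of $x$.

\begin{lem}\label{Lin}
Let $(x,T)$ be regular and $A=A_T(x)$.

{\rm(i)} $|\phi_Ty-\phi_Ty'-A(y-y')|=o(|y-y'|)$ as $y,y'\to x$ in $\oO$.

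{\rm(ii)} As $y\to x$ and $\ve\to0$, the law of $(X_T-\phi_Ty)/\sqrt\ve$ under $\PP_y$ converges to the law of a centered Gaussian vector $G$ with covariance
$$
\Gamma=2\int_0^TA_{T-s}(\phi_sx)\,a(\phi_sx)\,A_{T-s}(\phi_sx)^*\dd s .
$$

{\rm(iii)} The map $(y,t)\mapsto A_t(y)$, $y\in\CC$, is continuous at $(x,T)$.
\end{lem}

\begin{proof}
Cut $[0,T]$ at non-switching times into intervals, each covered by one chart and containing at most one switching time. We treat one interval, which we let start at time $0$. Let $z^n,\tilde z^n$ solve \eqref{Chart} with forcing $w^n$ and $0$, and let both converge to the given trajectory $z$. Suppose that $\kappa_n\to0$, that $(z^n(0)-\tilde z^n(0))/\kappa_n\to v$, and that $w^n/\kappa_n\to w$ uniformly. Then $Z^n=(z^n-\tilde z^n)/\kappa_n$ is bounded. Let $\psi^n,\tilde\psi^n\to\psi$ be the corresponding arguments of $\mathcal S$. By the Arzel\`a--Ascoli theorem, $(\psi^n-\tilde\psi^n)/\kappa_n\to\zeta$ uniformly along a subsequence.

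Let $t>0$ be a non-switching time. If $z$ has not touched the boundary in $[0,t]$, then $\psi_N>0$ there and $Z^n(t)\to\zeta(t)$. Otherwise let $s_*$ be the last time of contact in $[0,t]$. The function $\psi_N$ strictly decreases on the sliding arc and exceeds $\psi_N(s_*)$ after it. So its minimum on $[0,t]$ is negative and is attained only at $s_*$. The difference $\min\psi^n_N-\min\tilde\psi^n_N$ lies between the values of $\psi^n_N-\tilde\psi^n_N$ at the two minimum points, and both points tend to $s_*$. Hence $Z^n(t)\to\zeta(t)-e_N\zeta_N(s_*)$.

Denote the limit by $Z(t)$. By dominated convergence, $\zeta(t)=v+\int_0^tD\hat b(z)Z\dd s+w(t)$. Thus ${\rm d}Z=D\hat b(z)Z\dd t+{\rm d}w$ on interior arcs. On sliding arcs $Z_N=0$ and $Z'$ obeys the tangential part of this equation. Since $e_N$ corresponds to $-\nu$, this is the linear system that defines $A_t$, with the forcing ${\rm d}w$. Its solution is unique, so the whole sequence converges.

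Taking $w^n=0$ and $\kappa_n=|y_n-y_n'|$ gives (i). For (ii) take $\kappa_n=\sqrt{\ve_n}$ and one Brownian motion for all $n$. By \eqref{Basic}, $w^n/\kappa_n\to\int\hat g(z)\dd B$ uniformly in probability, hence almost surely along subsequences. The limit at time $T$ is $G=\int_0^TA_{T-s}(\phi_sx)g(\phi_sx)\dd B_s$.

Finally, trajectories starting near $x$ have no switching times near $T$: either they are in $\Omega$ at these times, or they have already reached the boundary, where $b_\nu>0$. So segments near $(x,T)$ are regular, and (iii) follows by applying (i) to them and to $(x,T)$.
\end{proof}

Let $T\ge1$ in Lemma~\ref{Lin}. Writing $A=A_{T-s}(\phi_sx)A_s(x)$ for $s\le1$, we get $AA^*\le C_0^2\Gamma$, with $C_0$ independent of $x$ and $T$. Hence $G+Av$ is distributed as $\Gamma^{1/2}(Y+\xi)$, where $Y$ is standard normal in $\R^N$ and $|\xi|\le C_0|v|$. The density of $Y+\xi$ with respect to the law of $Y$ is $e^{\xi\cdot Y-|\xi|^2/2}$. Therefore
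\begin{align}
\PP\{G+Av\in Q\}&\le\EE\bigl[\mathbf 1_Q(\Gamma^{1/2}Y)\,e^{C_0|Y|}\bigr]&&\text{for $|v|\le1$ and Borel $Q$},\label{GaussUp}\\
\PP\{|G+Av|<\kappa\}&\ge c_{R,\kappa}\det(I+\Gamma)^{-1/2}&&\text{for }|v|\le R.\label{GaussLow}
\end{align}
For \eqref{GaussLow} we use the symmetry of the ball to bound the left-hand side below by $e^{-|\xi|^2/2}\PP\{|G|<\kappa\}$, and then diagonalize $\Gamma$.

\section{Limit of the eigenvalues and selection of the limit solution}\label{SecGlobal}

Part (i) of Theorem~\ref{Main} is proved in Section~\ref{SecLow}. Here we deduce the other parts from it and from a local estimate, whose proof occupies Section~\ref{SecUp}.

For an integer $t$ let $\cE_t$ be the event that
$$
|X_{j+s}-\phi_sX_j|\le\ve^{1/3}\qquad\text{for all }s\in[0,1],\ j=0,\dots,t-1 .
$$
We say that a class $\CC$ is \emph{below} $\beta$ if either $\max_\CC c<\beta$, or $\CC$ satisfies ({\bf B}), ({\bf D}) and $\sigma(\CC)<\beta$.

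\begin{lem}\label{Local}
If a class is below $\beta$, then it has a neighborhood $U$ such that, for small $\ve$ and all integers $t\ge0$,
$$
\sup_y\EE_y\Bigl[e^{\int_0^tc(X_s)\dd s};\ \cE_t,\ X_0,\dots,X_t\in U\Bigr]\le C\ve^{-N/2}e^{\beta t}.
$$
\end{lem}

\noindent{\it Step I: Localization.} Let $K\subset\oO$ be compact, and let every class that meets $K$ be below $\beta$. We claim that for some $\gamma>0$, for small $\ve$ and for $t=t_\ve:=\lfloor\ve^{-1/4}\rfloor$,
\begin{equation}\label{Global}
\sup_y\EE_y\Bigl[e^{\int_0^t(c(X_s)-\beta)\dd s};\ X_s\in K\text{ for all }s\le t\Bigr]\le e^{-\gamma t}.
\end{equation}

For $x\in K\cap\cR$ choose $\beta_x<\beta$ such that the class of $x$ is below $\beta_x$, and let $U_x$ be the neighborhood from Lemma~\ref{Local}. For each $x\in K$ take the ball given by Lemma~\ref{Chains}(iii). Cover $K$ by $p$ of these balls, and let $\beta'<\beta$ be an upper bound for the numbers $\beta_x$ that occur.

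By \eqref{Basic} the complement of $\cE_t$ has probability at most $Ct\exp(-\ve^{-1/3}/C)$. Since $t\ll\ve^{-1/3}$, its contribution to \eqref{Global} is negligible. On $\cE_t$ the sequence $X_0,\dots,X_t$ is a chain of cost at most $t\ve^{1/3}\to0$. Take a ball containing $X_0$ and the last index $j$ for which $X_j$ is in that ball, and repeat starting from $X_{j+1}$. This cuts the chain into at most $p$ pieces separated by single steps, each with both ends in one ball. By Lemma~\ref{Chains}(iii), each piece has bounded length or lies in the corresponding $U_x$.

There are at most $Ct^p$ choices of the cutting times and the balls. For each choice, the Markov property and Lemma~\ref{Local} bound the contribution by $C\ve^{-pN/2}e^{(\beta'-\beta)t}$. As $t\gg\log(1/\ve)$, this proves \eqref{Global}.

\smallskip
\noindent{\it Step II: Limit of the eigenvalues.} With $K=\oO$, \eqref{FK} and \eqref{Global} give
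\begin{equation}\label{Upper}
\limsup_{\ve\to0}\lambda_\ve<\beta\qquad\text{if every class is below }\beta .
\end{equation}
Assume the hypotheses of (ii) and let $\lambda=\sup\sigma(\CC)$. Then \eqref{Upper} holds for all $\beta>\lambda$, and together with (i) this gives $\lambda_\ve\to\lambda$. The supremum is attained, for otherwise \eqref{Upper} would hold with $\beta=\lambda$. This proves (ii).

\smallskip
\noindent{\it Step III: Selection.} Let $W_\ve\to W$ along a sequence, and let $V$ be the right-hand side of \eqref{Select}. Both $V$ and $W$ satisfy the inequality $f(x)\le d_H(x,y)+f(y)$. Hence they are Lipschitz, nondecreasing along trajectories and constant on Aubry classes. The function $\Psi=V-W$ is nonnegative and vanishes on $\cA_*$.

Suppose that $\max\Psi>0$. Choose $\alpha\in(0,\max\Psi)$ outside the countable set $\Psi(\cA_H)$, and put $K=\{\Psi\ge\alpha\}$ and $m=\min_KW$. If $y\in\cA_H$ attains the minimum in \eqref{Repr} for a point $x$, then $W(y)\le W(x)$ and $\Psi(y)\ge\Psi(x)$. So there is $x_0\in K\cap\cA_H$ with $W(x_0)=m$. We have $s:=(\Psi(x_0)-\alpha)/3>0$.

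Choose $v\in(V(x_0)-s,V(x_0))$ outside $V(\cA_H)$. If $V(x)\ge v$, then $\lim_{t\to\infty}V(\phi_tx)$ belongs to $V(\cA_H)$ and thus exceeds $v$. By monotonicity and compactness there are $T,\delta>0$ with $\delta\,{\rm Lip}\,V\le s$ such that
$$
V(x)\ge v,\quad |y-\phi_Tx|\le\delta\quad\Longrightarrow\quad V(y)\ge v .
$$
Start $X$ at $x_0$. Let $\tau_1$ be the first time $t$ at which $|X_t-\phi_{t-jT}X_{jT}|=\delta$, where $jT<t\le(j+1)T$. Let $\tau_2$ be the first time at which $W(X_t)=m+s$, and put $\tau=\min(\tau_1,\tau_2)$. For $t\le\tau$ we have $V(X_t)\ge v-s$ and $W(X_t)\le m+s$. Therefore $X_t\in K$ and $W(X_t)\ge m$.

Every class that meets $K$ is below $\lambda$, so \eqref{Global} holds with $\beta=\lambda$. Take for $t$ a multiple of $t_\ve$ with $\ve t\to\eta>0$, and stop the Feynman--Kac martingale at $\min(\tau,t)$. We consider separately the events $\tau>t$, $\tau=\tau_2\le t$ and $\tau=\tau_1\le t$. Iterating \eqref{Global} and using $\lambda_\ve\to\lambda$ and \eqref{Basic}, we obtain
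$$
u_\ve(x_0)\le e^{(-m+o(1))/\ve}\Bigl(e^{-\gamma t/2}+e^{Ct}e^{-s/\ve}+Ct\,e^{Ct}e^{-\delta^2/(C\ve)}\Bigr).
$$
For small $\eta$ the bracket is at most $e^{-\kappa/\ve}$ with some $\kappa>0$. This contradicts $W_\ve(x_0)\to m$ and proves \eqref{Select}.

If $\cA_*$ lies in one Aubry class, then \eqref{Select} reads $W=d_H(\cdot,\cA_*)+{\rm const}$. The constant is zero because $\min W=0$. This proves (iii).

\smallskip
\noindent{\it Step IV: Fixed points and cycles.} We prove Corollary~\ref{Cycles}. The classes coincide with the components by Lemma~\ref{Chains}(i). On a component $\CC$ put
$$
E(x)=\Bigl\{v:\ \limsup_{t\to\infty}t^{-1}\log|A_t(x)v|\le0\Bigr\}.
$$
This is the sum of the root subspaces of $A_P(x)$ with $|\Theta_i|\le1$, and it is the preimage of $E(\phi_tx)$ under $A_t(x)$. So the maps $\bar A_t$ are injective, and by periodicity bijective.

Fix $x_0\in\CC$ that is not passed at a switching time. Factoring through $x_0$, we get $\|\bar A_t^{-1}\|\le Ce^{-\theta t}$ for some $\theta>0$, and $\|A_t|_E\|\le C_\eta e^{\eta t}$ for every $\eta>0$. If $\phi_tx=x_0$, then $E(x)$ is the kernel of $\pi_{x_0}A_t(x)$. This matrix has constant rank and is continuous off $\Sigma$ by Lemma~\ref{Lin}(iii). Thus ({\bf D}) holds. The only invariant measure on $\CC$ has zero entropy and exponents $P^{-1}\log|\Theta_i|$, and the corollary follows from Theorem~\ref{Main}. \hfill$\square$

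\section{Estimates near an invariant set: lower bound}\label{SecLow}

We shall use the variational principle \cite[Theorem 9.10]{W}. For a continuous map $f$ of a compact metric space and a continuous function $F$, the supremum of $h_\mu(f)+\int F\dd\mu$ over invariant measures is the increasing limit, as $\delta\downarrow0$, of
$$
\limsup_{p\to\infty}\frac1p\log\sup_S\sum_{x\in S}\exp\sum_{j<p}F(f^jx),
$$
where $S$ runs over the $(p,\delta)$-separated sets.

Let $\CC$ satisfy ({\bf B}). For $T=nm$ with integers $m\ge1$, $n\ge3$, and for $x\in\CC$, put
$$
q(x)=\liminf_{\ve\to0,\ x'\to x}\ \inf_{|y-x'|\le\sqrt\ve}\PP_y\bigl\{|X_T-\phi_Tx'|\le\sqrt\ve\bigr\}.
$$
This function is lower semicontinuous.

\begin{lem}\label{Stay}
With $M_j=A_m(\phi_{jm}x)$ we have $q(x)\ge c_m\prod_{j=0}^{n-1}\det(I+M_j^*M_j)^{-1/2}$, where $c_m>0$ does not depend on $n$ and $x$.
\end{lem}

\begin{proof}
Choose non-switching times $s_1\in(0,1)$ and $s_2\in(T-\tau,T)$, where $\tau<1$. By \eqref{Basic} there are constants $R,\kappa,\tau$, independent of $x,n,m$, with two properties. First, $|X_{s_1}-\phi_{s_1}x'|\le R\sqrt\ve$ with probability at least $1/2$. Second, if $|X_{s_2}-\phi_{s_2}x'|<\kappa\sqrt\ve$, then $|X_T-\phi_Tx'|\le\sqrt\ve$ with conditional probability at least $1/2$. Between $s_1$ and $s_2$ we apply Lemma~\ref{Lin} and \eqref{GaussLow}. This gives $q(x)\ge\frac14c_{R,\kappa}\det(I+\Gamma_{s_2})^{-1/2}$, where
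$$
\Gamma_t=2\int_{s_1}^tA_{t-s}(\phi_sx)\,a(\phi_sx)\,A_{t-s}(\phi_sx)^*\dd s .
$$
For $0\le r\le m$ we have $\Gamma_{t+r}\le A_r(\phi_tx)\Gamma_tA_r(\phi_tx)^*+C_mI$. Hence $\Gamma_{jm}\le C_mS_j$, where $S_1=I$ and $S_{j+1}=M_jS_jM_j^*+I$. For any matrix $M$ and any $S\ge I$,
$$
\det(I+MSM^*)=\det S\,\det(S^{-1}+M^*M)\le\det S\,\det(I+M^*M).
$$
We apply this to the steps from $S_1$ to $S_{n-1}$ and to the last step, from $(n-1)m$ to $s_2$. We get $\det(I+\Gamma_{s_2})\le C_m'\prod_{j=1}^{n-2}\det(I+M_j^*M_j)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(i)]
Let $\mu$ be an ergodic measure on $\CC$ and $\eta>0$. The bounded functions $\frac1{2m}\log\det(I+A_m^*A_m)$ converge $\mu$-a.e.\ to $\chi^+(\mu)$. Choosing first $m$ and then $n$ large, we get from Lemma~\ref{Stay} that $\int\log q\dd\mu>-T(\chi^+(\mu)+\eta)$. Since $\log q$ is bounded and lower semicontinuous, there is a continuous function $F_0<\log q$ on $\CC$ whose integral satisfies the same inequality.

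Put $F(x)=F_0(x)+\int_0^Tc(\phi_tx)\dd t$ and apply the variational principle to $\phi_T$. For small $\delta>0$ there are $(p,3\delta)$-separated sets $S_p\subset\CC$ with
\begin{equation}\label{Sep}
\limsup_{p\to\infty}\frac1{pT}\log\sum_{x\in S_p}\exp\sum_{j<p}F(\phi_{jT}x)\ge h(\mu)-\chi^+(\mu)+\int c\dd\mu-2\eta .
\end{equation}
We take $\delta$ so small that $c$ varies by at most $\eta$ over distances $\delta$. By compactness, the definition of $q$ and \eqref{Basic}, for all small $\ve$,
$$
\PP_y\Bigl\{|X_T-\phi_Tx|\le\sqrt\ve,\ \sup_{t\le T}|X_t-\phi_tx|\le\delta\Bigr\}\ge e^{F_0(x)}
\qquad\text{for }x\in\CC,\ |y-x|\le\sqrt\ve .
$$
Fix such an $\ve$ and iterate this estimate $p$ times. The events $\{\sup_{t\le pT}|X_t-\phi_tx|\le\delta\}$, $x\in S_p$, are disjoint. Also $|B_{\sqrt\ve}(x)\cap\Omega|\ge\ve^{N/2}/C$. Therefore
$$
\int_\Omega\EE_y\,e^{\int_0^{pT}c(X_s)\dd s}\dd y\ge C^{-1}\ve^{N/2}e^{-\eta pT}\sum_{x\in S_p}\exp\sum_{j<p}F(\phi_{jT}x).
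$$
Letting $p\to\infty$ and using \eqref{FK} and \eqref{Sep}, we obtain $\lambda_\ve\ge h(\mu)-\chi^+(\mu)+\int c\dd\mu-3\eta$.
\end{proof}

\section{Estimates near a class: upper bound}\label{SecUp}

In this section we prove Lemma~\ref{Local}. If $\max_\CC c<\beta$, the claim is immediate, since for small $U$ and $\ve$ the paths in question stay in $\{c<\beta\}$. So let $\CC$ satisfy ({\bf B}) and ({\bf D}).

With respect to the decompositions $E\oplus E^\perp$ we can write
$$
A_t=\begin{pmatrix}I&K_t\\0&I\end{pmatrix}\begin{pmatrix}A_t|_E&0\\0&\bar A_t\end{pmatrix},\qquad
K_{t+s}(x)=K_s(\phi_tx)+A_s(\phi_tx)K_t(x)\bar A_s(\phi_tx)^{-1}.
$$
The recursion and ({\bf D}) show that $M:=2+\sup_{t,x}\|K_t(x)\|$ is finite. Consequently there is $T_*\ge1$ such that
\begin{equation}\label{Cone}
|w|\le2M|\pi_xw|,\quad t\ge T_*\quad\Longrightarrow\quad |A_t(x)w|\le M|\pi_{\phi_tx}A_t(x)w| .
\end{equation}
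It also follows that the $k$ largest singular values of $A_t$ are comparable with those of $\bar A_t$.

Put $J_t=|\det\bar A_t|$, with $J_t=1$ if $k=0$, and define
$$
\psi(x)=\int_0^1\log J_1(\phi_sx)\dd s .
$$
The function $\log J_t$ is an additive cocycle, bounded for $t\le1$. For all but finitely many $s\in[0,1]$ the segment $(\phi_sx,1)$ is regular, and then $J_1$ is continuous at $\phi_sx$. Hence $\psi$ is continuous on $\CC$, and
\begin{equation}\label{Psi}
\Bigl|\log J_t(x)-\int_0^t\psi(\phi_sx)\dd s\Bigr|\le C_1\qquad\text{for all }t\ge0,\ x\in\CC .
\end{equation}
For an ergodic measure $\mu$ this gives
\begin{equation}\label{PsiChi}
\int\psi\dd\mu=\chi_1(\mu)+\dots+\chi_k(\mu)=\chi^+(\mu).
\end{equation}

Let $k\ge1$. Call a compact set $D\subset\R^N$ \emph{$x$-horizontal} if $|y-y'|\le2M|\pi_x(y-y')|$ for all $y,y'\in D$. For a bounded Borel function $v\ge0$ on $\oO$, extended by zero to $\R^N$, put
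$$
v^*(y)=\sup_{|y'-y|<\sqrt\ve}v(y'),\qquad
\|v\|_x=\sup\Bigl\{\int_Dv^*\dd\cH^k:\ D\text{ is $x$-horizontal}\Bigr\},
$$
where $\cH^k$ is the Hausdorff measure. Horizontal sets are Lipschitz graphs over $E(x)^\perp$, and they include the flat discs parallel to $E(x)^\perp$. Therefore
\begin{equation}\label{Norm}
C^{-1}\ve^{k/2}\sup v\le\|v\|_x\le C\sup v .
\end{equation}

\begin{lem}\label{OneStep}
There is a constant $C_2\ge1$ with the following property. Let $(x,T)$ be regular and $T\ge T_*$. Then for all sufficiently small $r$ and $\ve$ the function $\tilde v(y)=\mathbf 1_{B_r(x)}(y)\,\EE_yv(X_T)$ satisfies
$$
\|\tilde v\|_x\le C_2J_T(x)^{-1}\|v\|_{x'}
$$
for every $v$ and every $x'\in\CC$ with $\|\pi_{x'}-\pi_{\phi_Tx}\|\le1/(6M)$.
\end{lem}

\begin{proof}
Write $A=A_T(x)$, $\bar A=\bar A_T(x)$ and $\pi'=\pi_{\phi_Tx}$. By Lemma~\ref{Lin}(i) and Kirszbraun's theorem, the restriction of $\phi_T$ to $\oO\cap B_r(x)$ extends to a map $f:\R^N\to\R^N$ with ${\rm Lip}(f-A)\to0$ as $r\to0$.

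Tile $\R^N$ by closed cubes $Q_z$ of diameter $1$ with centers $z$, and put
$$
p_z=\sup\bigl\{\PP_{y'}\{X_T\in f(y)+\sqrt\ve\,Q_z\}:\ y'\in\oO\cap B_r(x),\ |y-y'|<\sqrt\ve\bigr\}.
$$
Then
\begin{equation}\label{Conv}
\tilde v^*(y)\le\sum_zp_z\,v^*\bigl(f(y)+\sqrt\ve\,z\bigr)\qquad\text{for all }y\in\R^N .
\end{equation}
By \eqref{Basic}, $p_z\le C_Te^{-|z|^2/C_T}$. By Lemma~\ref{Lin}(ii) and \eqref{GaussUp},
$$
\limsup_{r,\ve\to0}p_z\le\sup_{|w|\le1}\PP\{G+Aw\in Q_z\}\le\EE\bigl[\mathbf 1_{Q_z}(\Gamma^{1/2}Y)\,e^{C_0|Y|}\bigr].
$$
Hence for small $r$ and $\ve$ we have $\sum_zp_z\le C_3:=1+2^N\EE e^{C_0|Y|}$. This constant does not depend on $x$ and $T$.

Let $D$ be $x$-horizontal. For $y,y'\in D$ put $w=y-y'$ and $\Delta=f(y)-f(y')$. We have $\pi'Aw=\bar A\pi_xw$ and $|\Delta-Aw|\le2M\,{\rm Lip}(f-A)|\pi_xw|$. Together with \eqref{Cone} this gives, for small $r$,
$$
|\Delta|\le\tfrac32M|\pi'\Delta|,\qquad |\bar A^{-1}\pi'\Delta|\ge\tfrac12|\pi_xw|\ge\frac{|w|}{4M}.
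$$
By the first inequality, $f(D)$ and all its translates are $x'$-horizontal. By the second, $f$ is injective on $D$, and for every Borel set $D'\subset D$
$$
\cH^k(D')\le(4M)^k\cH^k\bigl(\bar A^{-1}\pi'f(D')\bigr)\le(4M)^kJ_T(x)^{-1}\cH^k\bigl(f(D')\bigr).
$$
Integrating \eqref{Conv} over $D$ gives the claim with $C_2=(4M)^kC_3$.
\end{proof}

\begin{lem}\label{Tube}
For every $\eta>0$ there are $\rho,C>0$ such that, for small $\ve$, all integers $t$ and all piecewise continuous curves $\zeta:[0,t]\to\CC$,
$$
\sup_y\PP_y\Bigl\{\cE_t,\ \sup_{s\le t}|X_s-\zeta_s|\le\rho\Bigr\}\le C\ve^{-N/2}\exp\Bigl(\eta t-\int_0^t\psi(\zeta_s)\dd s\Bigr).
$$
\end{lem}

\begin{proof}
If $k=0$, then $\psi=0$ and there is nothing to prove. Let $k\ge1$, and fix $T_0\ge T_*$ with $\log C_2+C_1+1\le\eta T_0$.

By ({\bf B}) and compactness there is $\delta>0$ such that every trajectory in $\CC$ gets farther than $2\delta$ from $\Sigma$ in each time interval of length one. Put $\CC_0=\{x\in\CC:{\rm dist}(x,\Sigma)\ge\delta\}$, so that $\CC_0=\CC$ if $\Sigma$ is empty. For $x\in\CC_0$ choose a non-switching time $T(x)\in[T_0,T_0+1]$ with ${\rm dist}(\phi_{T(x)}x,\Sigma)>2\delta$. Choose also a radius $r(x)\le r_0$ as in Lemma~\ref{OneStep}, where the small number $r_0$ is fixed below. Cover $\CC_0$ by finitely many balls $B_{r(x)/2}(x)$, and let $\rho$ be smaller than all their radii.

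We may assume that $t\ge1$ and that the event in the lemma is not empty. Comparing $\zeta$ with a path in this event, we get
$$
|\zeta_{s+s'}-\phi_{s'}\zeta_s|\le C_{T_0}(\rho+\ve^{1/3})\qquad\text{for }0\le s'\le T_0+1,\ s+s'\le t .
$$
In particular, if $r_0$ and $\ve$ are small, then $\zeta_{t_0}\in\CC_0$ for some $t_0\le1$. Given $t_i$ with $\zeta_{t_i}\in\CC_0$, choose a center $x_i$ of the cover with $|\zeta_{t_i}-x_i|<r(x_i)/2$, and put $t_{i+1}=t_i+T(x_i)$. If $t_{i+1}\le t$, then
$$
|\zeta_{t_i+s}-\phi_sx_i|\le C'_{T_0}r_0\qquad\text{for }s\le T(x_i).
$$
We fix $r_0$, depending only on $T_0$, $\delta$ and the moduli of continuity of $\psi$ and $E|_{\CC_0}$, so that this implies $\zeta_{t_{i+1}}\in\CC_0$ and
$$
\|\pi_{x_{i+1}}-\pi_{\phi_{T(x_i)}x_i}\|\le\frac1{6M},\qquad
\int_{t_i}^{t_{i+1}}\psi(\zeta_s)\dd s\le\log J_{T(x_i)}(x_i)+C_1+1 .
$$
The last inequality uses \eqref{Psi}. The construction stops at a time $t_n>t-T_0-1$, and $n\le t/T_0$.

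On our event $X_{t_i}\in B_{r(x_i)}(x_i)$ for all $i\le n$. We apply the Markov property and Lemma~\ref{OneStep} backwards, starting from the indicator of the last ball, and use \eqref{Norm} at both ends. The probability is then at most
$$
C\ve^{-k/2}\prod_{i<n}C_2J_{T(x_i)}(x_i)^{-1}.
$$
By the choice of $T_0$ this gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Local}]
Let $3\eta=\beta-\sigma(\CC)$. Take $\rho$ from Lemma~\ref{Tube}, so small that $c$ varies by at most $\eta$ over distances $\rho$. We apply the variational principle to $\phi_1$ on $\CC$ and the function $\int_0^1(c-\psi)\circ\phi_s\dd s$. By averaging over $s\in[0,1]$ and ergodic decomposition, it suffices to take the supremum over ergodic measures of the semiflow. By \eqref{PsiChi} this supremum equals $\sigma(\CC)$.

Using maximal separated sets, we find an integer $T$ and a finite set $S\subset\CC$ with
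$$
\sum_{x\in S}\exp\int_0^T(c-\psi)(\phi_sx)\dd s\le e^{T(\sigma(\CC)+\eta)},
$$
such that every trajectory in $\CC$ stays within $\rho/3$ of the trajectory of some $x\in S$ during the time $[0,T]$. Choose $U$ so that the same holds with $2\rho/3$ for trajectories starting in $U$.

It suffices to consider $t=nT$. For small $\ve$, every path in the event of Lemma~\ref{Local} stays within $\rho$ of a curve $\zeta$ made of $n$ consecutive segments $\phi_{[0,T)}x$ with $x\in S$. By Lemma~\ref{Tube} the expectation is at most
$$
C\ve^{-N/2}e^{2\eta t}\sum_\zeta\exp\int_0^t(c-\psi)(\zeta_s)\dd s\le C\ve^{-N/2}e^{(\sigma(\CC)+3\eta)t}.\qedhere
$$
\end{proof}

\section{Construction of a smooth drift without a limit}

We prove Theorem~\ref{NoLimit}. The drift will be a limit of two kinds of fields. Those of the first kind have no recurrence except fixed points. Those of the second kind have neutral cycles, which spend half of their time near a point where $c$ is large.

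After a translation and a dilation we may assume that $\overline{B_3(0)}\subset\Omega$. Write $x=(x_1,x_2,x'')$, with $x''$ absent if $N=2$. Let $\omega\in C_0^\infty(\Omega)$ be nonnegative and equal to $1$ on $B_3(0)$. Let $c_0\in C^\infty(\R)$ be nonnegative, with $c_0(s)=0$ for $s\le0$ and $c_0(s)=s$ for $s\ge1$. Put $\vartheta(s)=e^{1/s}$ for $s<0$ and $\vartheta(s)=0$ for $s\ge0$. With $p=x_2+x_1^2/2$ and $p_j=2-1/j$, define
$$
F(p)=\sum_{j\ge1}f_j\,\vartheta(p-p_{2j-1}),\qquad
D(x)=\vartheta(\tfrac14-x_2)\sum_{j\ge1}d_j\,\vartheta(p-p_{2j}),
$$
\begin{equation}\label{Field}
b=\omega\,\bigl(F(p)-x_2-x_1D,\ x_1x_2,\ -x''\bigr),\qquad c=\omega\,c_0(x_1).
\end{equation}
Here $f_1=d_1=1$ and $0\le f_j,d_j\le2^{1-j}$, so that $b\in C_0^\infty(\Omega;\R^N)$. We write $b^{(n)}$ for a field \eqref{Field} in which $f_j,d_j$ are positive for $j\le n$ and zero for $j>n$. For $n\ge2$ we write $\tilde b^{(n)}$ for such a field with $d_n$ replaced by $0$.

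For both kinds of fields, $F(p)>0$ exactly when $p<\bar p:=p_{2n-1}$. Put
$$
\Lambda(p)=\exp\Bigl(-\int_0^p\frac{{\rm d}s}{F(s)}\Bigr)\quad(p<\bar p),\qquad
\Lambda(p)=0\quad(p\ge\bar p),\qquad \Phi=x_2\Lambda(p).
$$
Since $(\log(\Lambda/F))'=-(1+F')/F$ and $F$ is flat at $\bar p$, we have $\Lambda'=-\Lambda/F\to0$ as $p\uparrow\bar p$. Thus $\Phi\in C^1$. Along trajectories,
\begin{equation}\label{Lyap}
\dot p=\omega\,(x_1F-x_1^2D),\qquad \dot\Phi=-\omega\,x_1^2x_2D\Lambda'(p)\ge0,
\end{equation}
where the sign follows from $D=0$ for $x_2\le1/4$.

The equation $F(s)=s$ has a unique root $s_*$, and $s_*>1/4$ because $F(1/4)\ge e^{-4/3}>1/4$. In the plane $x''=0$, the zeros of $b$ with $\omega>0$ are $(0,s_*)$ and points $(x_1,0)$ with $x_1^2\ge2\bar p$.

The function $p\Lambda(p)$ increases on $(0,s_*)$ and decreases on $(s_*,\bar p)$. In the plane $x''=0$ a level set $\Phi=\iota>0$ is given by $x_2=\iota/\Lambda(p)$, $x_1^2=2(p-x_2)$. If it is not empty, it is therefore either the point $(0,s_*)$ or a smooth simple closed curve around this point. Such a curve is symmetric in $x_1$ and lies in $\{x_2>0,\ p<\bar p\}$, where $\omega=1$.

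\begin{lem}\label{Low}
For $b=b^{(n)}$ we have $\lambda_\ve\to0$.
\end{lem}

\begin{proof}
Since $c\ge0$, we have $\lambda_\ve\ge0$. By \eqref{Upper} it suffices to show that every class $\CC$ is below every $\beta>0$. This is clear if $\omega=0$ on $\CC$, so assume the contrary.

The functions $\Phi$, $-(p-\bar p)^+$ and $-|x''|$ are Lipschitz and nondecreasing along trajectories. By Lemma~\ref{Chains}(ii) they are constant on $\CC$. As $|x''|$ strictly decreases where $\omega|x''|>0$, we get $x''=0$ on $\CC$. Thus $\CC$ lies in one of the following planar sets:
\begin{itemize}
\item[(a)] a parabola $p={\rm const}>\bar p$;
\item[(b)] a level set $\Phi={\rm const}<0$, which is a graph over the $x_1$-axis because $\partial\Phi/\partial x_2>0$ for $x_2<0$, $p<\bar p$;
\item[(c)] the parabola $p=\bar p$ together with its chord on the axis $x_2=0$;
\item[(d)] a level set $\Phi={\rm const}>0$.
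\end{itemize}
The loop in (c) and the closed curves in (d) contain arcs on which $x_1\ne0$ and $x_2>1/4$. There $D>0$, since $\bar p<p_{2n}$. By \eqref{Lyap}, trajectories starting on these arcs leave the set in question, so the arcs do not meet $\CC$. In all cases $\CC$ thus lies in a tree with smooth edges, whose branch points are zeros of $b$.

Suppose that $b(x)\ne0$ at some $x\in\CC$. A short piece of the trajectory of $x$ lies in an edge of the tree. Removing the interior of this piece splits $\CC$ into two disjoint compact sets, one at each of its ends. Define a function to be $0$ near the first set and $1$ near the second, and let it increase with the flow time in a thin flow box around the piece. This function contradicts Lemma~\ref{Chains}(ii).

Hence $\CC$ is a connected set of zeros of $b$. Each of the sets (a)--(d) contains at most two zeros with $\omega>0$, so $\CC$ is a single such zero. It lies in $\Omega$, and ({\bf D}) holds by Step IV of Section~\ref{SecGlobal}. At $(0,s_*)$ we have $c=0$. At $(x_1,0)$ we have $|x_1|>1$, so $c=\omega\max(x_1,0)$, and $\omega x_1$ is an eigenvalue of the Jacobian matrix of $b$. In both cases $\sigma(\CC)\le0$.
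\end{proof}

\begin{lem}\label{High}
For $b=\tilde b^{(n)}$ we have $\liminf_{\ve\to0}\lambda_\ve>9/10$.
\end{lem}

\begin{proof}
Now $D=0$ for $p\ge p_{2n-2}$, and $p_{2n-2}<\bar p$. On the curve $\{\Phi=\iota,\ x''=0\}$ the inequality $x_2>1/4$ implies $\Lambda(p)<4\iota$. For small $\iota>0$ this forces $p>p_{2n-2}$, so $D=0$ on the whole curve. These curves therefore form a one-parameter family of closed trajectories. Their multipliers in the plane equal $1$, and the remaining ones are less than $1$. Thus the invariant measures $\mu_\iota$ on them have $\chi^+(\mu_\iota)=0$.

The field $(F(p)-x_2,\,x_1x_2)$ is reversible under $x_1\mapsto-x_1$, so $\mu_\iota$ is symmetric in $x_1$. As $\iota\to0$, every limit of $\mu_\iota$ is a symmetric invariant measure on the boundary of $\{x_2>0,\ p<\bar p\}$. This boundary consists of the fixed points $(\pm\sqrt{2\bar p},0)$ and two trajectories connecting them. Hence the limit gives mass $1/2$ to each fixed point, and
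$$
\int c\dd\mu_\iota\to\tfrac12\sqrt{2\bar p}\ge\sqrt{5/6}>\tfrac9{10}.
$$
It remains to apply Theorem~\ref{Main}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{NoLimit}]
For fixed $\ve$ the eigenvalue is continuous in $b$ for the uniform norm. Indeed, using $u_\ve$ as a sub- and supersolution, we see that replacing $b$ by $b'$ changes $\lambda_\ve$ by at most $\|b'-b\|_\infty\|\nabla\log u_\ve\|_\infty$.

For $n=2,3,\dots$ we make the following choices in turn. Choose $f_n>0$. By Lemma~\ref{High} choose $\ve_n'<1/n$ with $\lambda_{\ve_n'}>9/10$ for the field $\tilde b^{(n)}$. Choose $d_n>0$. By Lemma~\ref{Low} choose $\ve_n''<1/n$ with $\lambda_{\ve_n''}<1/n$ for the field $b^{(n)}$. Each of $f_n$ and $d_n$ is taken at most $2^{1-n}$, and so small that the finitely many strict inequalities obtained before remain true.

For the limiting field \eqref{Field} we then have $\lambda_{\ve_n'}\ge9/10$ and $\lambda_{\ve_n''}\le1/n$ for all $n\ge2$. Since $\lambda_\ve\ge0$, the theorem is proved.
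\end{proof}

\end{document}
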